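\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}

\begin{document}

\title{Complex iterates of reflections and derivative estimates for
transmission problems with two circular inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the derivative estimates of Ji and Kang for the
conductivity equation with two nearly touching disks. Reflections in the two
circles turn the problem, with or without a source, into one functional
equation, which is solved by a geometric series. When the relative
conductivities have opposite signs the series alternates, and we rewrite it as
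a rapidly convergent integral over complex iterates of a M\"obius map. One
elementary bound for these iterates covers both signs, all orders of
differentiation and arbitrary radii. For opposite signs it shows that the
derivatives are bounded uniformly in the distance and the conductivities, as
Dong and Yang discovered, and that no additional smoothness of the data is
needed for this.
\end{abstract}

\section{Introduction}

The electric field between two nearly touching inclusions stays bounded when
the contrast is moderate \cite{BV,LV}, and can be large when it is extreme
\cite{AKLLL,AKL}; see \cite{DY26} for a recent survey. For two disks, Ji and
Kang \cite{JK} used the spectrum of the Neumann--Poincar\'e operator to
estimate all derivatives of the solution, and found that the estimates improve
when one disk conducts better than the background and the other worse. The
purpose of this paper is to prove their estimates by an elementary argument,
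which in the latter case also gives a stronger conclusion. We first state the
results and then describe their relation to earlier work.

Let $D_1,D_2\subset\R^2$ be open disks with centers $c_1,c_2$ and radii
$r_1,r_2$, at distance $\ep\in(0,1]$ from each other. Put $D=D_1\cup D_2$ and
$D_0=\R^2\setminus\ol D$. The conductivity $\sigma$ equals $k_j$ on $D_j$,
where $k_0=1$ and $k_1,k_2\in(0,\infty)\setminus\{1\}$. We study real-valued
weak solutions $u\in H^1_{\rm loc}(\R^2)$ of the inhomogeneous problem
\begin{equation}\label{inh}
\nabla\cdot\sigma\nabla u=\nabla\cdot g\ \text{ in }\R^2,\qquad
u(x)=c\ln|x|+O(|x|^{-1})\ \text{ as }|x|\to\infty,
\end{equation}
where the constant $c$ is not prescribed, and of the homogeneous problem
\begin{equation}\label{hom}
\nabla\cdot\sigma\nabla u=0\ \text{ in }\R^2,\qquad
u(x)-H(x)=O(|x|^{-1})\ \text{ as }|x|\to\infty.
\end{equation}

Fix an integer $n\ge1$, an exponent $\alpha\in(0,1)$ and a radius $r_0>0$.
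Throughout, the vector field $g$ is supported in some disk of radius $r_0$ and
is $C^{n-1,\alpha}$ on each $\ol{D_j}$, the function $H$ is harmonic in $\R^2$,
and $\Omega\supset\ol D$ is a bounded set. We use the norms of \cite{JK}:
\[
\|g\|^*_{m,\alpha}=\sum_{j=0}^2\frac1{k_j}\|g\|_{C^{m,\alpha}(\ol{D_j})},\qquad
\|u\|_{n,\Omega}=\sum_{j=0}^2\|u\|_{C^n(\Omega\cap\ol{D_j})},\qquad
\|u\|_{n,0}=\|u\|_{n,\R^2},
\]
with derivatives on $\p D_j$ taken from within $D_j$. We write $A\lesssim B$ if
$A\le CB$ with $C$ depending only on $n,\alpha,r_0,r_1,r_2$, and $A\sim B$ if
$A\lesssim B\lesssim A$. In particular, $C$ does not depend on
$k_1,k_2,\ep,g$ or $H$. Finally, let
\[
\lambda_j=\frac{k_j+1}{2(k_j-1)},\qquad
r_*=\sqrt{\frac{2(r_1+r_2)}{r_1r_2}},\qquad
\delta=\min\big\{1,\ 4|\lambda_1\lambda_2|-1+r_*\sqrt\ep\big\}.
\]

The theorems are numbered as in \cite{JK}. The first two concern relative
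conductivities $k_j-1$ of equal sign.

\begin{theorem}\label{t1}
If $(k_1-1)(k_2-1)>0$, the solution of \eqref{inh} satisfies
\[
\|u\|_{n,0}\lesssim\delta^{-n}\|g\|^*_{n-1,\alpha}.
\]
For $n=1$, a suitable nonzero $g$ attains this bound up to a constant factor,
for all such $k_1,k_2$ and all $\ep$.
\end{theorem}

\begin{theorem}\label{t2}
If $(k_1-1)(k_2-1)>0$, the solution of \eqref{hom} satisfies
\[
\|u\|_{n,\Omega}\lesssim\delta^{-n}\|H\|_{C^n(\Omega)}.
\]
For $n=1$, a suitable nonzero linear $H$ attains this bound in the same sense.
\end{theorem}

These estimates predate \cite{JK}. The gradient bound for \eqref{hom} is due to
Ammari et al.\ \cite{AKLLL,AKL}. Sources and higher derivatives were treated by
Dong and Li \cite{DL}, by means of an explicit Green's function.

The main new result of \cite{JK} is that, for opposite signs,
\begin{equation}\label{JKest}
\|u\|_{n,0}\lesssim\delta^{1-n}\|g\|^*_{n,\alpha},\qquad
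\|u\|_{n,\Omega}\lesssim\delta^{1-n}\|H\|_{C^{n+1}(\Omega)}
\end{equation}
for \eqref{inh} and \eqref{hom}, respectively. Since $\delta\le1$, this is
contained in the next two theorems.

\begin{theorem}\label{t3}
If $(k_1-1)(k_2-1)<0$, the solution of \eqref{inh} satisfies
\[
\|u\|_{n,0}\lesssim\|g\|^*_{n-1,\alpha}.
\]
\end{theorem}

\begin{theorem}\label{t4}
If $(k_1-1)(k_2-1)<0$, the solution of \eqref{hom} satisfies
\[
\|u\|_{n,\Omega}\lesssim\|H\|_{C^n(\Omega)}.
\]
\end{theorem}

It is also asserted in \cite{JK} that \eqref{JKest} is sharp for $n=2$. That
assertion is false, as Theorems \ref{t3} and \ref{t4} show; we locate the error
in Section \ref{sec:opt}. The absence of blow-up was discovered by Dong and
Yang \cite{DY}, whose work is the closest to the present one. They bound the
$n$th derivatives uniformly when $g$ is piecewise $C^{2n-1,\alpha}$, whereas
Theorem \ref{t3} needs only $C^{n-1,\alpha}$. They also treat local solutions,
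which we do not discuss.

The difficulty for opposite signs is to exploit the cancellation in an
alternating series of images. In \cite{JK} the series comes from a spectral
decomposition, and consecutive terms are paired at the cost of one derivative
of the data. In \cite{DY} it comes from the Green's function of \cite{DL}.
Finite differences of order $n$ are then taken, at the cost of $n$ derivatives,
and are estimated on several ranges of the summation index. We replace this
analysis by the exact identity \eqref{int}, after which it suffices to take
absolute values. Neither the spectral theory nor the Green's function is
needed.

Several ingredients are borrowed. The reduction to a functional equation is the
classical method of images, in the form presented in \cite{MR}, and versions of
the resulting series appear in \cite{AKL,DL,JK,LV}. For integer $s$, Lemma
\ref{lem:mob} is essentially \cite[Lemma 3.1]{DL}; compare also
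\cite[Lemma 5.1]{JK}. Real non-integer iterates occur in \cite{DY,JK}. The
identity \eqref{int} is an instance of Lindel\"of's integral for alternating
series \cite{Lin}. The step we have not seen elsewhere is to let the number of
reflections be complex and to combine that integral with a bound uniform in
$\ep$. All of these statements are proved below. Beyond textbook material we
quote only two classical regularity theorems, and only to handle the source $g$.

\begin{remark}
Three conventions above are not explicit in \cite{JK}, but the estimates
require them. If $\psi\in C_c^\infty(D_0)$ and $g=\nabla\psi$, then $u=\psi$ for
all $k_1,k_2$. Hence the constant must depend on the size $r_0$ of the support.
The same example shows that $\delta$ must be truncated, because
$|\lambda_1\lambda_2|\to\infty$ as $k_1\to1$; the truncation affects only the
constant if $k_1,k_2$ stay away from $1$. Lastly, $\nabla\cdot g$ is the
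distributional divergence, as in \cite{DL,DY}. If its part on $\p D$ were
discarded, then $g=k_1(x-c_1)\chi_{D_1}$ would have bounded norm as
$k_1\to\infty$, yet drive a flux $2\pi r_1^2k_1$ through every circle
surrounding $D$.
\end{remark}

Section \ref{sec:red} reduces both problems to a functional equation in $D_1$.
Section \ref{sec:it} contains the bound for complex iterates and the integral
identity. The upper bounds are deduced in Section \ref{sec:pf}, and optimality
is discussed in Section \ref{sec:opt}.

\section{Reflections and reduction of the problem}\label{sec:red}

Each of \eqref{inh} and \eqref{hom} has at most one solution. Indeed, the
difference of two solutions has zero flux through large circles, so it has no
logarithmic term. It therefore tends to $0$ at infinity and vanishes by the
maximum principle. Thus it is enough to construct a solution and estimate it.

Let $\nu$ be the normal on $\p D$ pointing out of $D$, and let $|_+$ and $|_-$
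denote limits from $D_0$ and from $D$. Given harmonic functions
$H_j\in C^n(\ol{D_j})$, $j=1,2$, we look for a continuous, piecewise $C^n$
function $v$ such that
\begin{equation}\label{vprob}
\begin{cases}
\Delta v=0&\text{in }\R^2\setminus\p D,\\
\p_\nu v|_++\p_\nu H_j=k_j(\p_\nu v|_-+\p_\nu H_j)&\text{on }\p D_j,\ j=1,2,\\
v(x)=O(|x|^{-1})&\text{as }|x|\to\infty.
\end{cases}
\end{equation}
If $H_1=H_2=H$, then $u=H+v$ solves \eqref{hom}.

We identify $x$ with $z=x_1+ix_2$. The reflection in $\p D_j$ is
\[
R_j(z)=c_j+\frac{r_j^2}{\ol{z-c_j}}.
\]
Composition with $R_j$ preserves harmonicity, keeps the values on $\p D_j$, and
reverses the normal derivative there. Outside $D_j$, the derivatives of $R_j$
of orders $1,\dots,n$ are $\lesssim1$.

\subsection{A functional equation}

Put
\[
\tau_j=\frac{k_j-1}{k_j+1},\qquad
\mu=\tau_1\tau_2=\frac1{4\lambda_1\lambda_2}.
\]
Then $|\tau_j|<1$, and $\mu$ has the sign of $(k_1-1)(k_2-1)$. For a function on
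$\ol{D_1}$ or $\ol{D_2}$, let $[\,\cdot\,]_n$ be the sum of the sup norms of its
partial derivatives of orders $1,\dots,n$. The function
\begin{equation}\label{hdef}
h=H_1-\tau_2\,H_2\circ R_2\quad\text{on }\ol{D_1}
\end{equation}
is harmonic, and $[h]_n\lesssim[H_1]_n+[H_2]_n$.

\begin{lemma}\label{lem:fe}
Let $w\in C^n(\ol{D_1})$ be harmonic and satisfy
\begin{equation}\label{fe}
w=h+\mu\,w\circ R_1\circ R_2.
\end{equation}
Set $w_1=w$ on $\ol{D_1}$ and $w_2=H_2-\tau_1w\circ R_1$ on $\ol{D_2}$, and
extend $w_j$ outside $D_j$ as $w_j\circ R_j$. Then
\begin{equation}\label{vdef}
v=-\tau_1\big(w_1-w_1(c_1)\big)-\tau_2\big(w_2-w_2(c_2)\big)
\end{equation}
solves \eqref{vprob}, and $\|v\|_{n,0}\lesssim[w]_n+[H_2]_n$.
\end{lemma}

\begin{proof}
Each $w_j$ is continuous, is harmonic off $\p D_j$, and equals
$w_j(c_j)+O(|x|^{-1})$ at infinity. By \eqref{fe} and the definition of $w_2$,
\begin{equation}\label{sys}
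w_1=H_1-\tau_2w_2\ \text{ on }\ol{D_1},\qquad
w_2=H_2-\tau_1w_1\ \text{ on }\ol{D_2}.
\end{equation}
Since $\p_\nu w_j|_+=-\p_\nu w_j|_-$ on $\p D_j$, it follows that
\begin{equation}\label{flux}
\p_\nu v|_\pm+\p_\nu H_j=(1\pm\tau_j)\,\p_\nu w_j|_-\quad\text{on }\p D_j.
\end{equation}
This gives the second line of \eqref{vprob}, because $1+\tau_j=k_j(1-\tau_j)$.
The estimate follows from the chain rule and the inequality
$|w_j-w_j(c_j)|\le r_j\sup_{D_j}|\nabla w_j|$.
\end{proof}

\subsection{The source term}

This subsection is needed only for \eqref{inh}. For a bounded, compactly
supported vector field $G$, the potential
\[
N[G](x)=\frac1{2\pi}\int_{\R^2}\frac{(x-y)\cdot G(y)}{|x-y|^2}\,dy
\]
is continuous, is $O(|x|^{-1})$ at infinity, and satisfies
$\Delta N[G]=\nabla\cdot G$. We use two classical facts.

\begin{itemize}
\item[(P)] If $B$ is a disk and $G\in C^{n-1,\alpha}(\ol B)$, then $N[G\chi_B]$
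belongs to $C^n(\ol B)$ and to $C^n(\R^2\setminus B)$, with norms at most
$C\|G\|_{C^{n-1,\alpha}(\ol B)}$. Here $C$ depends only on $n$, $\alpha$ and the
radius of $B$.
\item[(W)] Every $f\in C^{m,\alpha}(\ol{D_0})$ has an extension to $\R^2$ with
$C^{m,\alpha}$ norm at most $C(m,\alpha)\|f\|_{C^{m,\alpha}(\ol{D_0})}$.
\end{itemize}

Fact (P) is the Schauder estimate for the volume potential of a single smooth
domain \cite{Mi}; see also \cite[Theorem A.5]{La}. Fact (W) is Whitney's
extension theorem \cite[Chapter VI, Theorem 4]{St}, whose constant does not
depend on the closed set. That theorem requires the Taylor remainder of order
$m-|\beta|$ of $\p^\beta f$ to be $O(|x-y|^{m+\alpha-|\beta|})$ for
$x,y\in\ol{D_0}$ and $|\beta|\le m$. This holds uniformly in $\ep$, by
integration along a path in $\ol{D_0}$ of length at most $\frac\pi2|x-y|$: take
the segment from $y$ to $x$ and replace any chord of $D_1$ or $D_2$ by the
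shorter arc.

\begin{lemma}\label{lem:src}
There are a function $F$ and harmonic functions $H_j\in C^n(\ol{D_j})$ with
\[
\|F\|_{n,0}+[H_1]_n+[H_2]_n\lesssim\|g\|^*_{n-1,\alpha},
\]
such that $u=F+v$ solves \eqref{inh} whenever $v$ solves \eqref{vprob}.
\end{lemma}

\begin{proof}
Let $G=g/\sigma$, $F=N[G]$ and $F_j=N[G\chi_{D_j}]$ for $j=1,2$. By (W) and a
cutoff, $g|_{D_0}$ has an extension $\tilde g$, compactly supported in an open
disk of radius $r_0+1$, with $C^{n-1,\alpha}$ norm
$\lesssim\|g\|^*_{n-1,\alpha}$. Apply (P) to $G\chi_{D_j}$ and to the three
terms of
\[
G=\tilde g+(G-\tilde g)\chi_{D_1}+(G-\tilde g)\chi_{D_2}.
\]
This gives $\|F\|_{n,0}+\|F_j\|_{n,0}\lesssim\|g\|^*_{n-1,\alpha}$. Now define
\[
H_j=F-F_j-F_j\circ R_j\quad\text{on }\ol{D_j}.
\]
This function is harmonic, the singularity at $c_j$ being removable. By the
maximum principle its derivatives are bounded by their values on $\p D_j$, so
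$[H_j]_n\lesssim\|g\|^*_{n-1,\alpha}$.

The fields $E=\nabla F-G$ and $\nabla F_j-G\chi_{D_j}$ are divergence free in
$\R^2$, so their normal components do not jump across $\p D_j$. Hence
\[
\p_\nu H_j=\p_\nu F|_--\p_\nu F_j|_-+\p_\nu F_j|_+
=\p_\nu F|_--G|_-\cdot\nu=E\cdot\nu .
\]
Thus \eqref{vprob} says that $\sigma(\nabla v+E)=\sigma\nabla u-g$ is divergence
free in each $D_j$ and has no normal jump on $\p D$. Therefore $u$ solves
\eqref{inh}, with $c=0$.
\end{proof}

\section{Complex iterates of the double reflection}\label{sec:it}

\subsection{A uniform bound}

Define $a>0$ and $\xi_1,\xi_2>0$ by
\[
\sum_{j=1}^2\Big(\sqrt{r_j^2+a^2}-r_j\Big)=\ep,\qquad r_j\sinh\xi_j=a,
\]
and put $\gamma=2(\xi_1+\xi_2)$. Then $\gamma\sim a\sim\sqrt\ep$. After a rigid
motion, the centers are $c_j=(-1)^jr_j\cosh\xi_j$, and
$R_j(z)=(c_j\bar z-a^2)/(\bar z-c_j)$. Substituting this into
\[
T(z)=\frac{z+a}{z-a}
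\]
gives $T\circ R_1=e^{-2\xi_1}/\,\ol T$ and $T\circ R_2=e^{2\xi_2}/\,\ol T$.
Consequently
\[
D_1=\{|T|<e^{-\xi_1}\},\qquad T\circ R_1\circ R_2=e^{-\gamma}T.
\]
For complex $s$ with $\Re s\ge0$, define the M\"obius map $\Phi_s$ by
\begin{equation}\label{Phi}
T\circ\Phi_s=e^{-\gamma s}\,T.
\end{equation}
It maps $\ol{D_1}$ into itself, and $\Phi_l$ is the $l$th iterate of
$R_1\circ R_2$ for $l=0,1,2,\dots$.

In the next two lemmas, $\phi\in C^n(\ol{D_1})$ is holomorphic in $D_1$.

\begin{lemma}\label{lem:mob}
For $\Re s>0$,
\[
[\phi\circ\Phi_s]_n\lesssim
e^{-\gamma\Re s}\,(1+|s|)^{n-1}\Big(\frac{|s|}{\Re s}\Big)^{2n}[\phi]_n .
\]
\end{lemma}

\begin{proof}
Let
\[
q=e^{-\gamma s},\qquad b=\frac{1-q}{2a},\qquad
P=\frac{1-T}{1-qT}=1-\frac{(1-q)T}{1-qT}.
\]
From \eqref{Phi} and $T'=-(1-T)^2/(2a)$ we get
\begin{equation}\label{ode}
\Phi_s'=qP^2,\qquad P'=bP^2.
\end{equation}
By induction on $m\ge1$, the derivative $(\phi\circ\Phi_s)^{(m)}$ is therefore a
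linear combination, with coefficients depending only on $m$ and $p$, of the terms
\begin{equation}\label{terms}
q^p\,b^{m-p}\,P^{m+p}\;\phi^{(p)}\circ\Phi_s,\qquad 1\le p\le m.
\end{equation}
Since $1-q=s\int_0^\gamma e^{-ys}\,dy$, we have
\[
|1-q|\le\frac{|s|}{\Re s}\,(1-|q|)\le\gamma|s|.
\]
Hence $|b|\le\gamma|s|/(2a)\lesssim|s|$. As $|T|<1$ on $\ol{D_1}$, we also get
\[
|P|\le1+\frac{|1-q|}{1-|q|}\le\frac{2|s|}{\Re s}.
\]
Insert these bounds and $|q|^p\le e^{-\gamma\Re s}$ into \eqref{terms}.
\end{proof}

\subsection{An integral for the alternating series}

\begin{lemma}\label{lem:int}
If $-1<\mu<0$, then on $\ol{D_1}$
\begin{equation}\label{int}
\sum_{l=1}^\infty\mu^l\,\phi\circ\Phi_l
=-\int_{-\infty}^\infty|\mu|^{\frac12+it}\;\phi\circ\Phi_{\frac12+it}\,
\frac{dt}{2\cosh\pi t}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\phi=T^m$ with $m\ge0$. Then
$\phi\circ\Phi_s=e^{-\gamma ms}\phi$. Writing $e^y=|\mu|e^{-\gamma m}$, we see
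that \eqref{int} reduces to
\[
\frac{e^y}{1+e^y}=\int_{-\infty}^\infty\frac{e^{y(\frac12+it)}}{2\cosh\pi t}\,dt .
\]
This is the Fourier integral
$\int_\R e^{iyt}(\cosh\pi t)^{-1}dt=1/\cosh(y/2)$.

In general, the Taylor expansion of $\phi\circ T^{-1}$ at $0$ writes $\phi$ as a
power series in $T$. It converges uniformly on the compact set
$\{|T|\le e^{-\xi_1-\gamma/2}\}$, which contains $\Phi_s(\ol{D_1})$ whenever
$\Re s\ge\frac12$. So we may sum term by term on both sides of \eqref{int}.
\end{proof}

\section{Proofs of theorems}\label{sec:pf}

We prove the upper bounds of Theorems \ref{t1}--\ref{t4} together. Note first
that
\begin{equation}\label{delta}
1-|\mu|e^{-\gamma}\sim1-|\mu|+\sqrt\ep\sim\delta .
\end{equation}
The first relation holds because $1-|\mu|e^{-\gamma}$ lies between the maximum
and the sum of $1-|\mu|$ and $1-e^{-\gamma}$. The second follows from
$4|\lambda_1\lambda_2|-1=(1-|\mu|)/|\mu|$ if $|\mu|\ge\frac12$; otherwise both
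sides are $\sim1$.

Write the function $h$ of \eqref{hdef} as $h=\Re\phi$, with $\phi$ holomorphic
in $D_1$. Since $\phi'=\p_1h-i\p_2h$, we have $\phi\in C^n(\ol{D_1})$ and
$[\phi]_n\lesssim[H_1]_n+[H_2]_n$. Put
\begin{equation}\label{series}
w=\sum_{l=0}^\infty\mu^l\,h\circ\Phi_l
=\Re\sum_{l=0}^\infty\mu^l\,\phi\circ\Phi_l .
\end{equation}
As $|\mu|<1$, the series converges in $C^n(\ol{D_1})$ by Lemma \ref{lem:mob}.
Its sum is harmonic and solves \eqref{fe}.

If $\mu>0$, then Lemma \ref{lem:mob} with $s=l$ and \eqref{delta} give
\[
[w]_n\lesssim[\phi]_n\sum_{l=0}^\infty(1+l)^{n-1}(\mu e^{-\gamma})^l
\lesssim\frac{[\phi]_n}{(1-\mu e^{-\gamma})^n}\lesssim\delta^{-n}[\phi]_n .
\]
If $\mu<0$, we use \eqref{int} and Lemma \ref{lem:mob} with $s=\frac12+it$,
which also justifies differentiating under the integral sign:
\[
[w]_n\lesssim[\phi]_n\Big(1+\int_{-\infty}^\infty
\frac{(1+|t|)^{3n-1}}{\cosh\pi t}\,dt\Big)\lesssim[\phi]_n .
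\]
By Lemma \ref{lem:fe}, problem \eqref{vprob} therefore has a solution with
\[
\|v\|_{n,0}\lesssim\big([H_1]_n+[H_2]_n\big)\times
\begin{cases}\delta^{-n}&\text{if }\mu>0,\\ 1&\text{if }\mu<0.\end{cases}
\]
Taking $H_1=H_2=H$ and $u=H+v$ gives the estimates of Theorems \ref{t2} and
\ref{t4}. Taking $F,H_1,H_2$ from Lemma \ref{lem:src} and $u=F+v$ gives those
of Theorems \ref{t1} and \ref{t3}. \qed

\section{Optimality}\label{sec:opt}

\subsection{Equal signs}

Let $\mu>0$. In the coordinates of Section \ref{sec:it}, let $u$ solve
\eqref{hom} with $H=x_1+x_2$, and let $z_0=c_1+r_1$ be the point of $\p D_1$
nearest to $D_2$. We claim that
\begin{equation}\label{lower}
\big|\nabla u|_+(z_0)\big|\ge\frac1{1-\mu e^{-\gamma}}\sim\delta^{-1}.
\end{equation}

By \eqref{vdef} and \eqref{sys}, $u-(1-\tau_1)w$ is constant on $\ol{D_1}$. This
determines the tangential derivative of $u$ at $z_0$, and \eqref{flux}
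determines the normal one:
\begin{equation}\label{grad}
\nabla u|_+(z_0)=\big((1+\tau_1)\,\p_1w(z_0),\ (1-\tau_1)\,\p_2w(z_0)\big).
\end{equation}
Since $-a<z_0<0$, we have $T(z_0)<0$. So $\Phi_l(z_0)$ is real, and
$\Phi_l'(z_0)\ge e^{-\gamma l}$ by \eqref{ode}. At a real point of $\ol{D_1}$
the Jacobian matrix of $R_2$ is $\operatorname{diag}(-\kappa,\kappa)$ with
$\kappa>0$, so $\nabla h=(1+\tau_2\kappa,\,1-\tau_2\kappa)$ there. Take $p=1$ if
$\tau_1,\tau_2>0$, and $p=2$ if $\tau_1,\tau_2<0$. Then $\p_ph\ge1$ at these
points, and \eqref{series} gives
\[
\p_pw(z_0)=\sum_{l=0}^\infty\mu^l\,\Phi_l'(z_0)\,(\p_ph)(\Phi_l(z_0))
\ge\sum_{l=0}^\infty(\mu e^{-\gamma})^l .
\]
The coefficient of $\p_pw(z_0)$ in \eqref{grad} is $1+|\tau_1|$, so
\eqref{lower} follows. This completes the proof of Theorem \ref{t2}.

For Theorem \ref{t1}, fix $\eta\in C_c^\infty(\R^2)$ equal to $1$ on an open
disk that contains $\ol D$ for every $\ep\le1$, and let
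\[
g=\nabla(\eta H)-(\p_2,-\p_1)\big((x_2-x_1)\eta\big).
\]
This field vanishes near $\ol D$, so $\|g\|^*_{0,\alpha}\lesssim1$, and
$\nabla\cdot g=\Delta(\eta H)$. The corresponding solution of \eqref{inh} is
$u-(1-\eta)H$. It agrees with $u$ near $z_0$, and hence also satisfies
\eqref{lower}. \qed

\subsection{Opposite signs}

By Theorems \ref{t3} and \ref{t4}, the inequalities \eqref{JKest} cannot be
reversed for $n=2$ as $\delta\to0$. The example to the contrary in
\cite[Section 6]{JK} contains a sign error. In the notation used there, the
chain rule gives
\[
\p_z^2(V\circ T)=\beta^{-2}(\zeta-1)^3\big((\zeta-1)\p_\zeta^2V+2\p_\zeta V\big),
\]
so the two series displayed there for this quantity should be subtracted rather
than added. The constant $C$ in that argument then becomes
\[
\frac{2(\rho+\rho^2)}{1+\rho^2}-\frac{2(\rho^2+\rho^4)}{1+\rho^4}=O(\sqrt\ep).
\]
Since $\beta\sim\sqrt\ep$, the resulting lower bound $C/\beta$ stays bounded.

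\begin{thebibliography}{99}

\bibitem{AKLLL} H. Ammari, H. Kang, H. Lee, J. Lee and M. Lim, Optimal estimates
for the electric field in two dimensions, J. Math. Pures Appl. 88 (2007),
307--324.

\bibitem{AKL} H. Ammari, H. Kang and M. Lim, Gradient estimates for solutions to
the conductivity problem, Math. Ann. 332 (2005), 277--286.

\bibitem{BV} E. Bonnetier and M. Vogelius, An elliptic regularity result for a
composite medium with ``touching'' fibers of circular cross-section, SIAM J.
Math. Anal. 31 (2000), 651--677.

\bibitem{DL} H. Dong and H. Li, Optimal estimates for the conductivity problem
by Green's function method, Arch. Ration. Mech. Anal. 231 (2019), 1427--1453;
arXiv:1606.02793.

\bibitem{DY} H. Dong and Z. Yang, Optimal estimates for transmission problems
including relative conductivities with different signs, Adv. Math. 428 (2023);
arXiv:2208.12237.

\bibitem{DY26} H. Dong and Z. Yang, Recent developments on elliptic equations
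from composites, arXiv:2604.03584.

\bibitem{JK} Y.-G. Ji and H. Kang, Spectrum of the Neumann--Poincar\'e operator
and optimal estimates for transmission problems in presence of two circular
inclusions, arXiv:2105.06093 (2021). All references are to the arXiv text.

\bibitem{La} M. Lanza de Cristoforis, A nonvariational form of the Neumann
problem for the Poisson equation, arXiv:2405.01818.

\bibitem{LV} Y.Y. Li and M. Vogelius, Gradient estimates for solutions to
divergence form elliptic equations with discontinuous coefficients, Arch.
Ration. Mech. Anal. 153 (2000), 91--151.

\bibitem{Lin} E. Lindel\"of, \emph{Le calcul des r\'esidus et ses applications
\`a la th\'eorie des fonctions}, Gauthier-Villars, Paris, 1905.

\bibitem{Mi} C. Miranda, Sulle propriet\`a di regolarit\`a di certe
trasformazioni integrali, Atti Accad. Naz. Lincei Mem. Cl. Sci. Fis. Mat. Natur.
Sez. I (8) 7 (1965), 303--336.

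\bibitem{MR} V.V. Mityushev and S.V. Rogosin, \emph{Constructive Methods for
Linear and Nonlinear Boundary Value Problems for Analytic Functions}, Chapman \&
Hall/CRC, Boca Raton, 2000.

\bibitem{St} E.M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, Princeton, 1970.

\end{thebibliography}

\end{document}
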